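\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\sphH}{\mathscr{S}}
\newcommand{\Leb}{\mathscr{L}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[A slicing proof of the Rademacher theorem on submanifolds]
{A slicing proof of the Rademacher theorem\\ on submanifolds of Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

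\begin{abstract}
We give a short, elementary proof of a theorem of Julia, Nicolussi Golo and Vittone: Lipschitz functions on intrinsic $C^1$ submanifolds of codimension $m<n$ in the Heisenberg group $\HH^n$ are tangentially Pansu differentiable almost everywhere. No currents are used. We cut the submanifold with horizontal $(m+1)$-planes, which meet it in $C^1$ curves, and differentiate along these curves.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To differentiate a Lipschitz function on a $C^1$ submanifold of Euclidean space, one reads it in a chart and applies Rademacher's theorem. Both ingredients have counterparts in the Heisenberg group $\HH^n$, namely the $C^1_\HH$ submanifolds of B.~Franchi, R.~Serapioni and F.~Serra Cassano~\cite{FSSC} and the differentiability theorem of P.~Pansu~\cite{Pansu}. They are not as easily combined. A submanifold is Lebesgue negligible, so Pansu's theorem says nothing about it, and its natural graph parametrizations are in general not Lipschitz.

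A.~Julia, S.~Nicolussi Golo and D.~Vittone~\cite{JNGV} proved that the Euclidean statement nevertheless survives in codimension less than $n$, and they deduced from it a Lusin-type theorem and a coarea formula on $\HH$-rectifiable sets. The purpose of this note is to give a simpler proof of their differentiability theorem.

We first recall the relevant notion from~\cite{JNGV}. Throughout, $d$ is any left-invariant homogeneous distance on $\HH^n$, $Q:=2n+2$, and $\sphH^{Q-m}$ is the spherical Hausdorff measure of dimension $Q-m$. The remaining terminology is explained in Section~\ref{sec_prelim}.

\begin{definition}[Tangential differentiability]
A map $u:S\to\R^\ell$ on a $C^1_\HH$ submanifold $S\subset\HH^n$ is \emph{tangentially Pansu differentiable} at $p\in S$ if, for some group morphism $L:\HH^n\to\R^\ell$,
\begin{equation}\label{eq_def}
|u(q)-u(p)-L(p^{-1}q)|=o(d(p,q))\qquad\text{as }q\to p,\ q\in S.
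\end{equation}
\end{definition}

\begin{thm}[Pansu--Rademacher, \cite{JNGV}]\label{thmA}
Let $1\le m<n$ and $\ell\geq1$, and let $S\subset\HH^n$ be a $C^1_\HH$ submanifold of codimension $m$. Every Lipschitz map $u:S\to\R^\ell$ is tangentially Pansu differentiable at $\sphH^{Q-m}$-a.e.\ point of $S$.
\end{thm}

The proof in~\cite{JNGV} regards $u$ as the multiplicity of a current acting on Rumin's forms, and blows this current up. It rests on three results from~\cite{Vittone}: an extension theorem for intrinsic Lipschitz graphs, the vanishing of the boundary of the associated currents, and a Constancy Theorem. As recorded in~\cite{JNGV}, Theorem~\ref{thmA} can also be obtained from the work of G.~De Philippis, A.~Marchese, A.~Merlo, A.~Pinamonti and F.~Rindler~\cite{DMMPR}. They extend to Carnot groups the theory of decomposability bundles of~\cite{AM}, and prove that Lipschitz maps are differentiable along the bundle of an arbitrary Radon measure.

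We need none of these tools, and neither Pansu's theorem nor the exact area formula. Since $m<n$, the group $\HH^n$ has horizontal subgroups $\A$ of dimension $m+1$. A coset of $\A$ is just a Euclidean space $\R^{m+1}$, on which the $m$ equations defining $S$ are $C^1$ and $u$ is Lipschitz in the usual sense. If $\A$ is transversal to $S$, its cosets therefore cut $S$ into $C^1$ curves, and along each of them $u$ is differentiable almost everywhere. By Fubini's theorem, $u$ has a derivative in the direction of these curves at almost every point of $S$. A few lines of linear algebra show that $2n-m$ choices of $\A$ give a basis of the horizontal tangent directions. These directions generate the tangent group, and a density argument turns the directional derivatives into a differential.

\begin{remark}
Theorem~\ref{thmA} fails for $m=n=1$, see~\cite[Section~1]{JNGV}. In our proof the hypothesis $m<n$ enters only through Lemma~\ref{lem_basis}. Note that $\HH^n$ has no horizontal subgroup of dimension $n+1$.
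\end{remark}

Two of the ideas above have precedents. The closest is the work of V.~Chousionis, S.~Li and R.~Young~\cite{CLY} on the strong geometric lemma for intrinsic Lipschitz graphs of codimension one in $\HH^n$, $n\geq2$. They use that a graph is well behaved in the directions commuting with the graphing direction, and they vary the latter to obtain enough slices. Their slices are graphs over copies of $\HH^{n-1}$, while ours are curves, in any codimension $m<n$. The final passage from directional derivatives to a differential is the classical one from Pansu's proof~\cite{Pansu}; see~\cite{AM,DMMPR} for singular measures. Our contribution is the observation that the slices of Section~\ref{sec_directional} supply all the required derivatives.

Section~\ref{sec_prelim} collects standard facts on $C^1_\HH$ submanifolds, with short proofs to keep the note self-contained. The slicing argument is in Section~\ref{sec_directional}, and Theorem~\ref{thmA} is proved in Section~\ref{sec_proof}.

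\section{Preliminaries}\label{sec_prelim}

We write $\HH^n=V_1\oplus\R T$, where $V_1=\R^{2n}$ carries the Euclidean norm $|\cdot|$ and the standard symplectic form $\omega$. If $x_H\in V_1$ denotes the horizontal component of $x$, the product and the dilations are
\[
xy=x\cdot y:=x+y+\tfrac12\omega(x_H,y_H)T,\qquad \delta_r(x_H+tT):=rx_H+r^2tT .
\]
The distance $d$ is left-invariant and satisfies $d(\delta_rx,\delta_ry)=r\,d(x,y)$. It induces the usual topology, and its closed balls are compact. Open balls are denoted by $B(x,r)$. We set $\|x\|:=d(0,x)$; on $V_1$ this is comparable to $|x|$.

A \emph{horizontal subgroup} is a linear subspace $\A\subset V_1$ which is isotropic, i.e., $\omega$ vanishes on $\A\times\A$. On $\A$ the group law is addition, so
\begin{equation}\label{eq_flat}
d(xa,xb)=\|b-a\|\qquad\text{for all }x\in\HH^n,\ a,b\in\A.
\end{equation}

A \emph{horizontal complement} of a linear subspace $H\subset V_1$ is a horizontal subgroup $\V$ with $V_1=H\oplus\V$. One exists whenever $H$ has codimension $m\le n$, see~\cite{FSSC}.\footnote{Take $H'\subset H$ of dimension $n$. In a suitable symplectic basis $(A_i,B_i)$, the space $H'$ is spanned by $A_1,\dots,A_{n-k},B_1,\dots,B_k$ for some $k\le n/2$. The vectors $A_i+B_{n-k+i}$, $B_i+A_{n-k+i}$ ($i\le k$) and $B_j$ ($k<j\le n-k$) span an isotropic complement $\Lambda$ of $H'$. Let $\V$ be any complement of $\Lambda\cap H$ in $\Lambda$.}

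Let $\Omega\subset\HH^n$ be open. A continuous map $f:\Omega\to\R^m$ is of class $C^1_\HH$ if its distributional derivatives along the left-invariant horizontal vector fields are continuous. At $q\in\Omega$ these derivatives form a linear map $Df_q:V_1\to\R^m$, which we extend to $\HH^n$ by $Df_q(x):=Df_q(x_H)$. We use two basic properties:
\begin{align}
&\tfrac{d}{ds}f(q\cdot sv)=Df_{q\cdot sv}(v)&&\text{for }v\in V_1,\label{eq_line}\\
&f(y)-f(x)=Df_p(x^{-1}y)+o(d(x,y))&&\text{as }x,y\to p\in\Omega.\label{eq_taylor}
\end{align}
The first follows by mollification. The second is the stratified mean value theorem~\cite[(1.41)]{FoSt} applied to $f-Df_p$. By~\eqref{eq_taylor}, $f$ is locally Lipschitz. By~\eqref{eq_line}, if $\A$ is a horizontal subgroup, then $a\mapsto f(xa)$ is $C^1$ in the Euclidean sense on its domain in $\A$, with differential $Df_{xa}|_\A$.

\begin{definition}
Let $1\le m\le n$. A set $S\subset\HH^n$ is a \emph{$C^1_\HH$ submanifold of codimension $m$} if each of its points has an open neighborhood $\Omega$ such that $S\cap\Omega=f^{-1}(0)$ for a $C^1_\HH$ map $f:\Omega\to\R^m$ with $Df_q$ surjective for all $q\in\Omega$. For $p\in S\cap\Omega$ we set
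\[
H_p:=V_1\cap\ker Df_p,\qquad T^\HH_pS:=\ker Df_p=H_p\oplus\R T .
\]
\end{definition}

The \emph{tangent group} $T^\HH_pS$ is a normal subgroup, independent of the choice of $f$, and $\dim H_p=2n-m$. From now on $S$ is such a submanifold, $f$ is a local defining map, and ``a.e.'' on $S$ refers to $\sphH^{Q-m}$. The next lemma is well known, see~\cite{FSSC} and~\cite[Theorem~3.9]{FS}.

\begin{lemma}\label{lem_graph}
Let $p\in S$, let $\V$ be a horizontal complement of $H_p$, and let $\Leb$ be the Lebesgue measure on $\W:=T^\HH_pS$. There are an open neighborhood $U$ of $0$ in $\W$, a continuous map $\phi:U\to\V$ and a constant $C$ such that $\Phi(w):=pw\phi(w)$ is a homeomorphism from $U$ onto an open neighborhood $\Gamma$ of $p$ in $S$, and
\begin{enumerate}
\item[(i)] $\|\phi(w)\|=o(\|w\|)$ as $w\to0$;
\item[(ii)] $C^{-1}\Leb(E)\le\sphH^{Q-m}(\Phi(E))\le C\Leb(E)$ for all Borel sets $E\subset U$;
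\item[(iii)] $C^{-1}r^{Q-m}\le\sphH^{Q-m}(S\cap B(q,r))\le Cr^{Q-m}$ for all $q\in\Gamma$ and $0<r<C^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $p=0$. After composing with $(Df_0|_\V)^{-1}$, we may also assume that $f$ is $\V$-valued and $Df_0|_\V=\mathrm{id}$. Choose $\rho>0$ and a small ball $B$ around $0$ so that, for $x\in B$, we have $|f(x)|<\rho/2$ and the map $a\mapsto a-f(xa)$ is $\frac12$-Lipschitz on $\{a\in\V:|a|\le\rho\}$. This map is then a contraction of that set into itself. Its unique fixed point $\phi(x)$ depends continuously on $x\in B$, and
\begin{equation}\label{eq_fixed}
x\phi(x)\in S,\qquad|\phi(x)|\le2|f(x)|<\rho .
\end{equation}
Put $U:=B\cap\W$. The product $\W\times\V\to\HH^n$ is a diffeomorphism; let $\pi(wa):=w$ be the projection onto $\W$. Then $\Gamma=S\cap\{wa:w\in U,\ a\in\V,\ |a|<\rho\}$ is open in $S$, and $\Phi^{-1}=\pi|_\Gamma$. Statement (i) follows from~\eqref{eq_fixed} and~\eqref{eq_taylor}.

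If $q=w_0a_0$ with $w_0\in\W$ and $a_0\in\V$, then $\pi(qx)=w_0a_0\pi(x)a_0^{-1}$, and the map $w\mapsto w_0a_0wa_0^{-1}$ preserves $\Leb$. Since $\pi$ commutes with dilations, we get $\Leb(\pi(B(q,r)))=c\,r^{Q-m}$ for a constant $c\in(0,\infty)$. Now let $q\in S$ be close to $0$ and let $r$ be small. As $f$ is locally Lipschitz and $f(q)=0$, \eqref{eq_fixed} gives $d(q,x\phi(x))\le C'd(q,x)$ for $x\in B(q,r)$, with a fixed $C'\geq1$. Since $\pi(x\phi(x))=\pi(x)$, it follows that
\[
\pi(B(q,r/C'))\subset\pi(\Gamma\cap B(q,r))\subset\pi(B(q,r)).
\]
Thus $\mu:=\Phi_\#\Leb$ gives $B(q,r)$ a mass comparable to $r^{Q-m}$. A measure with this property is comparable to $\sphH^{Q-m}$ on $S$ near $0$, by the usual density estimates~\cite[Theorem~2.4.3]{AT}. After shrinking $U$, we obtain (ii) and (iii).
\end{proof}

By (iii), the measure $\sphH^{Q-m}$ is locally finite and locally doubling on $S$. Hence the Lebesgue density theorem holds~\cite[Section~3.4]{HKST}: a.e.\ point $p$ of a Borel set $K\subset S$ is a \emph{density point} of $K$, that is,
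\[
\sphH^{Q-m}((S\setminus K)\cap B(p,r))=o(r^{Q-m})\qquad\text{as }r\to0^+ .
\]

\begin{lemma}\label{lem_density}
Let $p$ be a density point of a Borel set $K\subset S$ and let $w\in T^\HH_pS$. Then there are points $q_r\in K$ such that $\delta_{1/r}(p^{-1}q_r)\to w$ as $r\to0^+$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_graph}(i), the points $x_r:=\Phi(\delta_rw)\in S$ satisfy $d(x_r,p\delta_rw)=o(r)$. Fix $\varepsilon\in(0,1)$. For small $r$, the set $S\cap B(x_r,\varepsilon r)$ lies in $B(p,(\|w\|+2)r)$ and has measure at least $C^{-1}(\varepsilon r)^{Q-m}$, so it meets $K$. Therefore $\dist(p\delta_rw,K)=o(r)$, which is the claim.
\end{proof}

\section{Directional derivatives on \texorpdfstring{$C^1_\HH$}{C1H} submanifolds}\label{sec_directional}

We first choose the slicing planes.

\begin{lemma}\label{lem_basis}
Let $H\subset V_1$ be a linear subspace of codimension $m<n$. Then $H$ is not isotropic. Moreover, $H$ has a basis $v_1,\dots,v_{2n-m}$ and horizontal complements $\V_1,\dots,\V_{2n-m}$ such that $\R v_i\oplus\V_i$ is isotropic for each $i$.
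\end{lemma}

\begin{proof}
Fix a horizontal complement $\V_0$ of $H$. Since $\dim H=2n-m>m=\dim\V_0$, there is $e\in H\setminus\{0\}$ such that $\omega(e,\cdot)$ vanishes on $\V_0$. The space $P:=\R e\oplus\V_0$ is isotropic, and $P\cap H=\R e$. Since $\omega$ is nondegenerate and $V_1=H\oplus\V_0$, the functional $\omega(e,\cdot)$ is not identically zero on $H$. So $H$ is not isotropic, and it has a basis $(v_i)$ with $\omega(e,v_i)\ne0$ for all $i$. Set
\[
\V_i:=\{a\in P:\omega(a,v_i)=0\}.
\]
This space has dimension $m$ and does not contain $e$, hence $\V_i\cap H=\{0\}$. By construction, $\R v_i\oplus\V_i$ is isotropic.
\end{proof}

\begin{remark}
It is essential to let the complement vary. In $\HH^2$, with symplectic basis $X_1,X_2,Y_1,Y_2$, take $H=\operatorname{span}\{Y_1,X_2,Y_2\}$. The vectors of $H$ that commute with the complement $\R X_1$ span only $\operatorname{span}\{X_2,Y_2\}$. The missing direction is provided by $Y_1+Y_2$, which commutes with the complement $\R(X_1-X_2)$.
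\end{remark}

Each pair $(v_i,\V_i)$ yields a tangent vector field along which Lipschitz functions can be differentiated.

\begin{proposition}\label{prop_slicing}
Let $u:\HH^n\to\R$ be Lipschitz and let $p\in S$. Suppose that $v\in H_p\setminus\{0\}$, that $\V$ is a horizontal complement of $H_p$, and that $\A:=\R v\oplus\V$ is isotropic. Then there are an open neighborhood $\Gamma$ of $p$ in $S$ and a continuous map $\xi:\Gamma\to V_1$, with $\xi(p)=v$ and $\xi(q)\in H_q$ for all $q\in\Gamma$, such that
\begin{equation}\label{eq_dirder}
\partial_\xi u(q):=\lim_{h\to0}\frac{u(q\cdot h\xi(q))-u(q)}{h}
\end{equation}
exists for a.e.\ $q\in\Gamma$.
\end{proposition}

\begin{proof}
Take $\W,U,\phi,\Phi,\Gamma$ from Lemma~\ref{lem_graph}, with $U$ so small that $Df_q|_\V$ is invertible for $q\in\Gamma$. The map
\[
\xi(q):=v-(Df_q|_\V)^{-1}Df_q(v)\in\A
\]
is continuous and satisfies $\xi(q)\in H_q$ and $\xi(p)=v$. Let $Z\subset\Gamma$ be the set where the limit~\eqref{eq_dirder} does not exist. It is a Borel set, because the difference quotients are continuous in $(q,h)$.

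Fix $w\in\W$ and consider the open set $I:=\{s\in\R:w\cdot sv\in U\}$. Since the group law on $\A$ is addition, for $s\in I$ we have
\[
\gamma(s):=\Phi(w\cdot sv)=pw\cdot c(s),\qquad\text{where }c(s):=sv+\phi(w\cdot sv)\in\A .
\]
The map $F(s,a):=f(pw\cdot(sv+a))$ is $C^1$ on an open subset of $\R\times\V$. It vanishes on the graph of the continuous function $s\mapsto\phi(w\cdot sv)$, and along this graph $\partial_sF=Df_{\gamma(s)}(v)$, while $\partial_aF=Df_{\gamma(s)}|_\V$ is invertible. By the classical implicit function theorem, $c$ is $C^1$ and
\[
c'(s)=\xi(\gamma(s)).
\]
By~\eqref{eq_flat}, the function $g(a):=u(pwa)$ is Lipschitz on $\A$ in the Euclidean sense. So $g\circ c$ is locally Lipschitz on $I$, and hence differentiable at a.e.\ $s\in I$. For such an $s$, and $q:=\gamma(s)$,
\[
u(q\cdot h\xi(q))=g(c(s)+hc'(s))=g(c(s+h))+o(h)=u(q)+h\,(g\circ c)'(s)+o(h),
\]
so $q\notin Z$.

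We have shown that, for every $w\in\W$, the set $\{s:w\cdot sv\in\Phi^{-1}(Z)\}$ is null. Let $\W'\subset\W$ be a linear hyperplane containing $T$ but not $v$. The map
\[
\W'\times\R\to\W,\qquad(w,s)\mapsto w\cdot sv=w+sv+\tfrac s2\,\omega(w_H,v)T
\]
is a diffeomorphism, so Fubini's theorem gives $\Leb(\Phi^{-1}(Z))=0$. By Lemma~\ref{lem_graph}(ii), $\sphH^{Q-m}(Z)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{sec_proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
It is enough to treat each component of $u$, so let $\ell=1$. By McShane's theorem we may assume that $u$ is defined and Lipschitz on all of $\HH^n$. Put $N:=2n-m$.

By Lemma~\ref{lem_basis} and Proposition~\ref{prop_slicing}, every point of $S$ has an open neighborhood $\Gamma\subset S$ of finite measure carrying continuous maps $\xi_1,\dots,\xi_N:\Gamma\to V_1$ such that $\xi_i(q)\in H_q$ and all the derivatives $\partial_{\xi_i}u$ exist a.e.\ on $\Gamma$. The $\xi_i$ are linearly independent at the given point. After shrinking $\Gamma$, they therefore form a basis of $H_q$ at every $q\in\Gamma$. Countably many such sets cover $S$, so we may work in one of them.

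Let $\varepsilon>0$. The Borel functions
\[
q\mapsto\max_{1\le i\le N}\ \sup_{0<|h|<1/k}\left|\frac{u(q\cdot h\xi_i(q))-u(q)}{h}-\partial_{\xi_i}u(q)\right|
\]
tend to $0$ a.e.\ on $\Gamma$ as $k\to\infty$. By Egorov's theorem they do so uniformly on a Borel set $K\subset\Gamma$ with $\sphH^{Q-m}(\Gamma\setminus K)<\varepsilon$. In particular, each $\partial_{\xi_i}u|_K$ is continuous, being a uniform limit of continuous functions. As $\varepsilon$ is arbitrary, it suffices to prove~\eqref{eq_def} when $p\in K$ is a density point of $K$.

Fix such a $p$ and write $e_i:=\xi_i(p)$. Choose a linear map $\lambda:V_1\to\R$ with $\lambda(e_i)=\partial_{\xi_i}u(p)$ for all $i$, and define the group morphism $L(x):=\lambda(x_H)$. The functions
\[
u_r(x):=\frac{u(p\delta_rx)-u(p)}{r},\qquad r>0,
\]
vanish at $0$ and have the same Lipschitz constant as $u$. We claim that
\begin{equation}\label{eq_step}
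\lim_{r\to0^+}\big(u_r(w\cdot se_i)-u_r(w)\big)=L(se_i)\qquad\text{for all }w\in T^\HH_pS,\ s\in\R,\ 1\le i\le N.
\end{equation}
Indeed, Lemma~\ref{lem_density} provides $q_r\in K$ with $w_r:=\delta_{1/r}(p^{-1}q_r)\to w$. Then $q_r\to p$, and thus $w_r\cdot s\xi_i(q_r)\to w\cdot se_i$. Using the common Lipschitz bound and then the uniform convergence on $K$, we find
\begin{align*}
u_r(w\cdot se_i)-u_r(w)&=u_r(w_r\cdot s\xi_i(q_r))-u_r(w_r)+o(1)\\
&=\frac{u(q_r\cdot rs\xi_i(q_r))-u(q_r)}{r}+o(1)=s\,\partial_{\xi_i}u(q_r)+o(1).
\end{align*}
Since $\partial_{\xi_i}u(q_r)\to\partial_{\xi_i}u(p)=L(e_i)$, the claim follows.

Every $w\in T^\HH_pS$ is a finite product of elements of the form $se_i$. In fact, the products $(s_1e_1)\cdots(s_Ne_N)$ realize every horizontal component in $H_p$. Moreover, $H_p$ is not isotropic, so $\omega(e_i,e_j)\neq0$ for some $i,j$, and the commutators
\[
(se_i)\,e_j\,(-se_i)(-e_j)=s\,\omega(e_i,e_j)T
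\]
fill the center $\R T$. Applying~\eqref{eq_step} to one factor at a time and summing, we obtain
\begin{equation}\label{eq_pointwise}
\lim_{r\to0^+}u_r(w)=L(w)\qquad\text{for all }w\in T^\HH_pS.
\end{equation}

Finally, let $q_k\to p$ with $q_k\in S\setminus\{p\}$, and set $r_k:=d(p,q_k)$ and $w_k:=\delta_{1/r_k}(p^{-1}q_k)$. Since $\|w_k\|=1$, along a subsequence $w_k$ converges to some $w$. Since $f(q_k)=f(p)=0$, formula~\eqref{eq_taylor} gives $Df_p(w_k)\to0$, so $w\in T^\HH_pS$. Along this subsequence, by~\eqref{eq_pointwise},
\begin{align*}
\frac{|u(q_k)-u(p)-L(p^{-1}q_k)|}{d(p,q_k)}&=|u_{r_k}(w_k)-L(w_k)|\\
&\le\operatorname{Lip}(u)\,d(w_k,w)+|u_{r_k}(w)-L(w)|+|L(w)-L(w_k)|\to0 .
\end{align*}
As the sequence $(q_k)$ was arbitrary, this proves~\eqref{eq_def}.
\end{proof}

\end{document}
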